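\documentclass[a4paper,10pt]{article}
\usepackage[a4paper,body={15cm,24cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\sss}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vphi}{\varphi}

\title{Nonzero-sum stochastic differential games with impulse controls: a necessary and sufficient verification theorem}
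\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$-player nonzero-sum impulse games driven by a Lipschitz, possibly degenerate, diffusion. We prove that an admissible profile of feedback strategies is a Markov perfect equilibrium if and only if its payoffs solve a system of quasi-variational inequalities, in a viscosity sense of Perron type. The payoffs need only be Borel functions with a growth bound. We assume neither their continuity, nor any regularity of the free boundaries, nor uniqueness of the optimal impulses. This extends the verification theorem of A\"id, Basei, Callegaro, Campi and Vargiolu and provides a converse. As applications, we give conditions under which admissibility and smooth fit follow from the system, and we solve a game with smooth data in which every Markov perfect equilibrium has a discontinuous payoff.
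\medskip\\
\textbf{AMS classification:} 91A15, 93E20, 49L25, 60G40.
\end{abstract}

\section{Introduction}

This paper is about the link between the equilibria of nonzero-sum stochastic impulse games and systems of quasi-variational inequalities (QVIs). It is known that sufficiently smooth solutions of such a system produce equilibria. We show that, with the right system and the right notion of solution, smoothness can be dropped altogether and the implication can be reversed.

\medskip

The games are as follows. A state $X$ diffuses, with generator $\aaa$, until it leaves an open set $S\subseteq\rr^d$. A strategy of player $i\in\{1,\dots,N\}$ is a pair $\vphi_i=(\cc_i,\xi_i)$. She waits while the state is in $\cc_i$, and at a state $x\notin\cc_i$ she applies the impulse $\xi_i(x)$. Conflicts are settled in favour of the lowest index. If the successive interventions are made at times $\tau_{n+1}$, by players $m_n$, from states $y_n$ and with impulses $\delta_n$, then player $i$ receives
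\begin{equation}\label{J}
J^i=\ee_x\bigg[\int_0^{\tau_S}e^{-\rho_i s}f_i(X_s)\,ds+\sum_{n}e^{-\rho_i\tau_{n+1}}\psi_{i m_n}(y_n,\delta_n)+e^{-\rho_i\tau_S}h_i(X_{\tau_S})\bigg],
\end{equation}
where $\tau_S$ is the end of the game.

For $N=2$, A\"id, Basei, Callegaro, Campi and Vargiolu \cite{ABCCV} introduced the system
\begin{equation}\label{old}
\begin{aligned}
&V_i=h_i &&\text{in }\partial S,\\
&\mm_jV_j\le V_j &&\text{in }S,\\
&\hh_{ij}V_i=V_i &&\text{in }S\setminus\dd_j,\\
&\max\{\aaa V_i-\rho_iV_i+f_i,\ \mm_iV_i-V_i\}=0 &&\text{in }\dd_j,
\end{aligned}
\end{equation}
where $j\ne i$, $\dd_j=\{\mm_jV_j<V_j\}$, and $\mm_i,\hh_{ij}$ are the intervention operators of Section \ref{ssec:QVI}. Their Theorem 3.3 states that a solution of polynomial growth gives a Nash equilibrium, if the associated strategies are admissible and the following conditions hold:
\begin{equation}\label{reg}
\begin{aligned}
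&\text{- the optimal impulses are unique;}\\
&\text{- }V_i\in C^2(\dd_j\setminus\partial\dd_i)\cap C^1(\dd_j)\cap C(\overline S);\\
&\text{- $\partial\dd_i$ is a Lipschitz surface, near which $V_i$ has locally bounded second derivatives.}
\end{aligned}
\end{equation}
The deviations considered there are feedback strategies under which $\sup_t|X_t|$ has moments of all orders.

\medskip

Our main result is Theorem \ref{thm:main}. It says that, for an admissible profile $\vphi$ and Borel functions $V_1,\dots,V_N$ with a growth bound,
\[
\text{$\vphi$ is a Markov perfect equilibrium with payoffs $V_i$}\quad\Longleftrightarrow\quad\text{$V_1,\dots,V_N$ solve the system \eqref{QVI}.}
\]
None of the conditions in \eqref{reg} is needed, the diffusion may degenerate in any way, and deviations may be arbitrary non-anticipative controls. The system \eqref{QVI} is less demanding than \eqref{old}: it allows an indifferent player to wait, and it takes the priority rule into account. Its differential inequalities are understood in an envelope sense, which is the usual viscosity sense for continuous functions on open sets. For discontinuous payoffs, the customary definition of viscosity solution cannot give such an equivalence (Remark \ref{rem:ishii}). The key step is Lemma \ref{lem:perron}, which identifies the value of an optimal stopping problem with a Borel reward as a pointwise infimum of lower semicontinuous viscosity supersolutions.

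We then draw some consequences. Continuous viscosity solutions of \eqref{old} give equilibria (Corollary \ref{cor:cont}). In bounded games where each intervention destroys wealth, admissibility follows from the system (Proposition \ref{prop:adm}). For non-degenerate diffusions and interior impulses, smooth fit holds in every equilibrium (Proposition \ref{prop:fit}). Finally, Section \ref{ssec:example} solves a game whose equilibria all have a discontinuous payoff, so that they are out of reach of any theory of continuous solutions.

\medskip

The theorem of \cite{ABCCV} was extended to $N$ players by Basei, Cao and Guo \cite{BCG}, under the same kind of regularity. Related sufficient conditions are in \cite{FK} for a pollution game and in \cite{CDS} for games between a controller and a stopper. For a finite-horizon model of retail competition, A\"id, Ben Ajmia, Ga\"igi and Mnif \cite{ABGM} show that equilibrium payoffs are discontinuous viscosity solutions of a system of QVIs, but their verification theorem assumes $C^{1,2}$ solutions. Zabaljauregui \cite{Z} points out the lack of a viscosity framework for \eqref{old} and its reliance on unique impulses, and he computes irregular candidate equilibria to which \cite{ABCCV} does not apply. For the zero-sum case see \cite{Cosso}, and for verification without smoothness in one-player problems and Dynkin games see \cite{BCS,BS}. We know of no earlier necessary and sufficient condition for general nonzero-sum impulse games.

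Our tools have classical origins. Envelope solutions of degenerate Dirichlet problems, built by the Perron--Wiener--Brelot method, were studied by Bardi and Bottacin \cite{BB}. The relation between viscosity supersolutions and supermartingales goes back to Lions \cite{Lions}. Lemma \ref{lem:perron} is a viscosity counterpart of the theorems that represent strongly supermedian functions as infima of excessive functions; see Mertens \cite{Mertens}, and Hansen and Netuka \cite{HN}. Its proof uses the martingale duality for optimal stopping of Davis and Karatzas \cite{DK} and the dyadic construction of excessive majorants in Shiryaev \cite{Sh}.

\medskip

Section \ref{sec:game} defines the game. Section \ref{sec:ver} contains the system of QVIs and the verification theorem, Section \ref{sec:app} the applications, and Section \ref{sec:end} some closing comments. One technical proof is given in the Appendix.

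\section{Nonzero-sum stochastic impulse games}\label{sec:game}

We work on a filtered probability space $(\Omega,\ff,\{\ff_t\}_{t\ge0},\pp)$ that satisfies the usual conditions and carries an $\{\ff_t\}$-Brownian motion $W$. The filtration may be larger than the Brownian one. Let $b$ and $\sigma$ be globally Lipschitz, and let $Y^{\eta,\zeta}$ be the solution of
\[
dY_s=b(Y_s)\,ds+\sigma(Y_s)\,dW_s\quad(s\ge\eta),\qquad Y_\eta=\zeta\in\rr^d .
\]
Its generator is $\aaa=b\cdot\nabla+\frac12\mathrm{tr}(\sigma\sigma^tD^2)$. Under $\pp_x$ and $\ee_x$ we write $Y$ for $Y^{0,x}$. We denote by $B_r$ the open ball with centre $0$ and radius $r$. A term with a factor $e^{-\rho\tau}$ is zero on $\{\tau=\infty\}$.

For a Borel set $E$, let $\tau_E=\inf\{t\ge0:Y_t\notin E\}$. We call $E$ \emph{finely open} if $\pp_x(\tau_E>0)=1$ for all $x\in E$. Open sets are finely open, and so are finite intersections of finely open sets. By the strong Markov property, $E$ is finely open exactly when, for every starting point,
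\begin{equation}\label{exit}
Y_{\tau_E}\notin E\quad\text{a.s. on }\{\tau_E<\infty\}.
\end{equation}

Let $S\subseteq\rr^d$ be open. Player $j$ chooses impulses in a non-empty set $Z_j\subseteq\rr^{l_j}$. Her impulse $\delta$ moves the state from $x$ to $\Gamma^j(x,\delta)\in S$ and pays $\psi_{ij}(x,\delta)$ to player $i$. We write $\phi_i=\psi_{ii}$. The discount rates $\rho_i$ are positive and the running payoffs $f_i:S\to\rr$ are continuous. The functions $\Gamma^j$, $\psi_{ij}$ and $h_i:\partial S\to\rr$ are Borel.

\begin{defn}
A \emph{strategy} of player $i$ is a pair $\vphi_i=(\cc_i,\xi_i)$, where $\cc_i\subseteq S$ is a finely open Borel set and $\xi_i:S\to Z_i$ is Borel. A \emph{profile} is a vector $\vphi=(\vphi_1,\dots,\vphi_N)$ of strategies.
\end{defn}

This includes the strategies of \cite{ABCCV}, where $\cc_i$ is open and $\xi_i$ is continuous. We define the course of the game stage by stage, so as to cover general deviations and several interventions at the same instant.

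\begin{defn}\label{def:play}
A \emph{play} from $x\in S$ starts with $\tau_0=0$ and $x_0=x$. At stage $n\ge0$, let $Y^n=Y^{\tau_n,x_n}$ and $\alpha^E_n=\inf\{t\ge\tau_n:Y^n_t\notin E\}$. Each player $j$ proposes a stopping time $\alpha_{j,n}\ge\tau_n$ and an $\ff_{\alpha_{j,n}}$-measurable impulse $\delta_{j,n}\in Z_j$. Let $\tau_{n+1}=\alpha^S_n\wedge\min_j\alpha_{j,n}$.
\begin{itemize}
\item[-] If $\tau_{n+1}<\alpha_n^S$, the player $m_n=\min\{j:\alpha_{j,n}=\tau_{n+1}\}$ intervenes, and we set
\[
y_n=Y^n_{\tau_{n+1}},\qquad\delta_n=\delta_{m_n,n},\qquad x_{n+1}=\Gamma^{m_n}(y_n,\delta_n).
\]
\item[-] Otherwise the game ends at $\tau_S=\tau_{n+1}\le\infty$. We set $\tau_l=\tau_S$ for $l>n$, and $X_{\tau_S}=Y^n_{\tau_S}$ if $\tau_S<\infty$.
\end{itemize}
If there are infinitely many stages, $\tau_S=\lim_n\tau_n$. The controlled process is $X_t=Y^n_t$ for $\tau_n\le t<\tau_{n+1}$. Player $j$ \emph{follows} $\vphi_j$ if she always proposes the time $\alpha_n^{\cc_j}$ and the value of $\xi_j$ at the state $Y^n$ at that time. A \emph{deviation} of player $i$ is any sequence of proposals $u=(\alpha_{i,n},\delta_{i,n})_{n\ge0}$.
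\end{defn}

From now on, the symbol $\tau_S$ refers to the end of the play. We fix a continuous function $\Psi:\rr^d\to[1,\infty[$ that measures growth. Typical choices are $\Psi=1$ and $\Psi=1+|x|^p$. Let $\Lambda_i$ be the random variable in brackets in \eqref{J}, with $f_i,\psi_{ij},h_i$ replaced by their absolute values, plus $\sup_{t\le\tau_S}e^{-\rho_it}\Psi(X_t)$.

\begin{defn}\label{def:adm}
A play is \emph{$i$-admissible} if:
\begin{enumerate}
\item almost surely, there are finitely many interventions in each bounded time interval;
\item $\ee_x[\Lambda_i]<\infty$;
\item $e^{-\rho_it}\Psi(X_t)\to0$ as $t\to\infty$, almost surely on $\{\tau_S=\infty\}$.
\end{enumerate}
The payoff of player $i$ is then given by \eqref{J}. For $x\in\partial S$ we set $\tau_S=0$ and $J^i=h_i(x)$. A profile is \emph{admissible} if, for every $i$, its play from every $x$ is $i$-admissible and $x\mapsto\ee_x[\Lambda_i]$ is bounded on bounded subsets of $\overline S$.
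\end{defn}

We write $J^i(x;\vphi)$ for the payoff when all the players follow $\vphi$, and $J^i(x;u,\vphi_{-i})$ when only player $i$ deviates, to $u$.

\begin{defn}\label{def:nash}
A profile $\vphi$ is a \emph{Nash equilibrium at $x$} if, for every $i$, its play from $x$ is $i$-admissible and $J^i(x;u,\vphi_{-i})\le J^i(x;\vphi)$ for every deviation $u$ that gives an $i$-admissible play. It is a \emph{Markov perfect equilibrium} if it is a Nash equilibrium at every $x\in S$.
\end{defn}

\section{A verification theorem}\label{sec:ver}

We first write down the system and explain in what sense it is solved (Section \ref{ssec:QVI}). We then relate this notion of solution to optimal stopping (Section \ref{ssec:stop}) and prove the theorem (Section \ref{ssec:proof}).

\subsection{The quasi-variational inequality problem}\label{ssec:QVI}

Let $\rho>0$, let $f:S\to\rr$ be continuous, and set $\LL u=\aaa u-\rho u+f$. For a bounded open set $O\subseteq S$, let $\sss(O)$ be the set of bounded lower semicontinuous (lsc) functions $w:\overline O\to\rr$ that are viscosity supersolutions in $O$. This means that
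\[
\aaa\chi(z)-\rho w(z)+f(z)\le0
\]
whenever $\chi\in C^2$ and $w-\chi$ has a local minimum at $z\in O$.

\begin{defn}\label{def:env}
Let $E\subseteq S$ be a Borel set, and let $u:\overline S\to\rr$ be Borel and bounded on bounded sets. We say that $\LL u\le0$ in $E$ \emph{in the envelope sense} if, for all $r>0$ and $x\in E\cap B_r$,
\[
u(x)=\inf\big\{w(x):\ O\text{ open},\ E\cap B_r\subseteq O\subseteq S\cap B_r,\ w\in\sss(O),\ w\ge u\text{ on }\overline O\big\}.
\]
We say that $\LL u\ge0$ in $E$ if the same holds with $(u,f)$ replaced by $(-u,-f)$.
\end{defn}

\begin{remark}\label{rem:visc}
If $E$ is open and $u$ is lsc on $\overline E$ and is a viscosity supersolution in $E$, then $\LL u\le0$ in the envelope sense: take $O=E\cap B_r$ and $w=u$. Conversely, a continuous infimum of supersolutions is a supersolution \cite[Lemma 4.2]{CIL}. So the two notions agree when $E$ is open and $u\in C(\overline E)$.
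\end{remark}

\begin{remark}\label{rem:ishii}
The customary definition of a discontinuous viscosity solution only tests the upper and lower semicontinuous regularizations of $u$. These do not determine a payoff. Take $S=\,]0,1[\,\times\rr$, $\aaa=\partial/\partial x_1$, $f=0$ and $h=\one_{\{x_1=1,\,x_2>0\}}$, with no interventions. The payoff in $S$ is $e^{-\rho(1-x_1)}\one_{\{x_2>0\}}$. Replacing $\{x_2>0\}$ by $\{x_2\ge0\}$ in this formula gives a different function with the same regularizations.
\end{remark}

Fix a profile $\vphi$ and set
\[
\cc=\bigcap_j\cc_j,\qquad\cc_{-i}=\bigcap_{j\ne i}\cc_j,\qquad\mathcal P_i=\bigcap_{j<i}\cc_j ,
\]
an empty intersection being $S$. Thus $\mathcal P_i$ is the set where player $i$ is able to intervene. Let
\[
m(x)=\min\{j:x\notin\cc_j\},\qquad m^{-i}(x)=\min\{j\ne i:x\notin\cc_j\}.
\]
These are the player who acts at $x\in S\setminus\cc$, and the player who would act at $x\in S\setminus\cc_{-i}$ if player $i$ waited. The intervention operators are
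\[
\mm_iV_i(x)=\sup_{\delta\in Z_i}\big\{V_i(\Gamma^i(x,\delta))+\phi_i(x,\delta)\big\},\qquad
\hh_{ij}V_i(x)=V_i\big(\Gamma^j(x,\xi_j(x))\big)+\psi_{ij}(x,\xi_j(x)).
\]
With $\LL_iu=\aaa u-\rho_iu+f_i$, our system is the following, for $i=1,\dots,N$:
\begin{subequations}\label{QVI}
\begin{align}
&V_i=h_i&&\text{in }\partial S,\label{Qa}\\
&\mm_iV_i\le V_i&&\text{in }\mathcal P_i,\label{Qb}\\
&\hh_{i,m}V_i=V_i&&\text{in }S\setminus\cc,\label{Qc}\\
&\hh_{i,m^{-i}}V_i\le V_i&&\text{in }S\setminus\cc_{-i},\label{Qd}\\
&\LL_iV_i\le0&&\text{in }\cc_{-i},\label{Qe}\\
&\LL_iV_i\ge0&&\text{in }\cc.\label{Qf}
\end{align}
\end{subequations}
The first four conditions hold pointwise, and the last two in the envelope sense.

Conditions \eqref{Qb}, \eqref{Qd} and \eqref{Qe} exclude three kinds of deviation: intervening now, letting the next player in line intervene, and waiting. Conditions \eqref{Qc} and \eqref{Qf} then force $V_i$ to be the payoff of $\vphi$. The sets $\cc_j$ are part of the unknowns, because the way a player breaks her ties affects the payoffs of the others.

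\subsection{Envelope solutions and optimal stopping}\label{ssec:stop}

In this subsection $\rho$ and $f$ are fixed, and we write
\[
U^u_t=\int_0^te^{-\rho s}f(Y_s)\,ds+e^{-\rho t}u(Y_t),\qquad t\in[0,\infty].
\]
Replacing $(u,f)$ by $(u+c,f+\rho c)$ adds the constant $c$ to $U^u$ and to the elements of $\sss(O)$. We will use this to make functions nonnegative.

\begin{lemma}\label{lem:super}
Let $O\subseteq S$ be bounded and open, $w\in\sss(O)$ and $x\in O$. On any filtered space carrying a Brownian motion, $\ee_x[U^w_\tau]\le w(x)$ for every stopping time $\tau\le\tau_O$ such that $\ee_x\int_0^\tau e^{-\rho s}|f(Y_s)|\,ds<\infty$.
\end{lemma}

The proof uses standard arguments and is given in Appendix \ref{app}. The next lemma shows that the resulting bound on optimal stopping problems is attained in the limit, at every point and for every bounded Borel reward.

\begin{lemma}\label{lem:perron}
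Let $O\subseteq S$ be bounded and open, let $f$ be bounded on $O$, and let $u:\overline O\to\rr$ be bounded and Borel. Set $R_Ou(x)=\sup_{\tau\le\tau_O}\ee_x[U^u_\tau]$, where $\tau$ ranges over the stopping times of the augmented Brownian filtration. Then, for every $x\in O$,
\[
R_Ou(x)=\inf\{w(x):\ w\in\sss(O),\ w\ge u\text{ on }\overline O\}.
\]
\end{lemma}

\begin{proof}
The inequality $\le$ follows from Lemma \ref{lem:super}. For the other one, we may assume that $0\le u\le L$ and $0\le f\le\rho L$ for some constant $L$. Fix $x\in O$ and $\varepsilon,T>0$.

\emph{Step 1: there is an lsc function $g$ on $\overline O$ such that $u\le g\le L$ and}
\begin{equation}\label{gbound}
R_Og(x)\le R_Ou(x)+L\varepsilon+Le^{-\rho T}.
\end{equation}
We use two results of the general theory of processes \cite[App.~I, Thms.~20 and 22]{DM}. A bounded nonnegative optional process is dominated by its Snell envelope, an optional strong supermartingale whose initial value is the value of the optimal stopping problem. A bounded optional strong supermartingale is the difference of a martingale and a nondecreasing process started at $0$.

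Applied to $U^u_{t\wedge\tau_O\wedge T}$, these results give a martingale $M$ such that
\[
M_0\le R_Ou(x),\qquad M_t\ge U^u_{t\wedge\tau_O}\ge0\quad\text{for all }t\le T,\ \text{a.s.}
\]
Since the filtration is Brownian, $M$ is continuous. For $t\le T\wedge\tau_O$ set
\[
\mu_t=e^{\rho t}\Big(M_t-\int_0^te^{-\rho s}f(Y_s)\,ds\Big),
\]
so that $\mu_t\ge u(Y_t)$. Consider the random element $\Xi=(Y_{t\wedge\tau_O},\mu_{t\wedge\tau_O})_{t\le T}$ of the Polish space $C([0,T];\overline O\times\rr)$. Almost surely, $\Xi$ belongs to the set of paths that stay in the epigraph $\{(z,a):a\ge u(z)\}$. This set is coanalytic, hence universally measurable. By inner regularity, it contains a compact set $\mathcal K$ with $\pp_x(\Xi\notin\mathcal K)<\varepsilon$.

The set $F=\{\gamma(t):\gamma\in\mathcal K,\ t\le T\}$ is then a compact subset of the epigraph of $u$. Define
\[
g(z)=L\wedge\min\{a:(z,a)\in F\},\qquad\min\emptyset=\infty.
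\]
This function is lsc because $F$ is compact, and $u\le g\le L$. On $\{\Xi\in\mathcal K\}$ we have $g(Y_t)\le\mu_t$, that is $U^g_t\le M_t$, for all $t\le T\wedge\tau_O$. Since $U^g\le L$ and $M\ge0$, every stopping time $\tau\le\tau_O$ satisfies
\[
U^g_\tau\le U^g_{\tau\wedge T}+Le^{-\rho T}\le M_{\tau\wedge T}+L\one_{\{\Xi\notin\mathcal K\}}+Le^{-\rho T}.
\]
Taking expectations gives \eqref{gbound}.

\emph{Step 2: there is $w\in\sss(O)$ such that $w\ge g$ and $w(x)\le R_Og(x)$.}
For Borel $v:\overline O\to[0,L]$ and $z\in\overline O$, set
\[
\mathcal T_tv(z)=\ee_z\Big[\int_0^{t\wedge\tau_O}e^{-\rho s}f(Y_s)\,ds+e^{-\rho t}v(Y_t)\one_{\{t<\tau_O\}}\Big]\in[0,L].
\]
The operators $\mathcal T_t$ form a monotone semigroup and commute with increasing limits. They also preserve lower semicontinuity. Indeed, if $z_l\to z$, then $Y^{0,z_l}\to Y^{0,z}$ locally uniformly, almost surely along a subsequence. The condition $s<\tau_O$ defines an open set of paths, and $f,v\ge0$, so Fatou's lemma applies.

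Let $w_{n,0}=g$ and $w_{n,k+1}=\max\{g,\mathcal T_{2^{-n}}w_{n,k}\}$. These functions are lsc. On $\partial O$ they equal $g$. For $z\in O$, backward induction gives
\[
w_{n,k}(z)=\max_\tau\ \ee_z\Big[\int_0^{\tau\wedge\tau_O}e^{-\rho s}f(Y_s)\,ds+e^{-\rho\tau}g(Y_\tau)\one_{\{\tau<\tau_O\}}\Big]\le R_Og(z),
\]
the maximum being over the stopping times with values in $\{0,2^{-n},\dots,k2^{-n}\}$. Hence $w_n=\lim_kw_{n,k}$ exists, increases with $n$, and satisfies $w_n\ge\mathcal T_{2^{-l}}w_n$ for $l\le n$. The function $w=\sup_nw_n$ is lsc, and
\[
g\le w\le L,\qquad w(x)\le R_Og(x),\qquad w\ge\mathcal T_{2^{-l}}w\quad\text{for all }l.
\]

Let $\chi\in C^2$ touch $w$ from below at $z\in O$. Since $w\ge0$, after multiplying by a cut-off function we may assume that $\chi\in C^2_c(O)$ and $\chi\le w$ on $\overline O$. For $t=2^{-l}$ we get $\chi(z)\ge\mathcal T_tw(z)\ge\ee_z[U^\chi_{t\wedge\tau_O}]$. By It\^o's formula,
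\[
\ee_z\int_0^{t\wedge\tau_O}e^{-\rho s}\LL\chi(Y_s)\,ds\le0.
\]
Dividing by $t$ and letting $l\to\infty$ gives $\LL\chi(z)\le0$. Hence $w\in\sss(O)$. Since $\varepsilon$ and $T$ are arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:equiv}
Let $E\subseteq S$ be finely open, and let $u:\overline S\to\rr$ be Borel and bounded on bounded sets.
\begin{itemize}
\item[(i)] Assume that $\LL u\le0$ in $E$ in the envelope sense. Let $\eta\le\theta$ be bounded stopping times and $Y=Y^{\eta,\zeta}$, with $\zeta$ an $\ff_\eta$-measurable variable. Assume that $Y_s\in E\cap B_r$ for $\eta\le s<\theta$, and that $\ee\int_\eta^\theta|f(Y_s)|\,ds<\infty$. Then
\begin{equation}\label{stage}
\ee\Big[\int_\eta^\theta e^{-\rho s}f(Y_s)\,ds+\big(e^{-\rho\theta}u(Y_\theta)-e^{-\rho\eta}u(Y_\eta)\big)\one_{\{\eta<\theta\}}\ \Big|\ \ff_\eta\Big]\le0 .
\end{equation}
\item[(ii)] Assume that $f$ is bounded on bounded sets, and that $\ee_x[U^u_\tau]\le u(x)$ for all $r>0$, all $x\in E\cap B_r$ and all Brownian stopping times $\tau\le\tau_{E\cap B_r}$. Then $\LL u\le0$ in $E$ in the envelope sense.
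\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose first that $\eta=0$ and that $\zeta=x$ is deterministic. If $x\notin E\cap B_r$, then $\theta=0$. Otherwise, let $O$ and $w$ be as in Definition \ref{def:env}. Then $\theta\le\tau_O$, and Lemma \ref{lem:super} gives $\ee_x[U^u_\theta]\le\ee_x[U^w_\theta]\le w(x)$. The infimum over $(O,w)$ yields $\ee_x[U^u_\theta]\le u(x)$. This holds on any filtered space.

In general, take a regular conditional distribution, given $\ff_\eta$, of the triple
\[
(W_{\eta+\cdot}-W_\eta,\ Y_{\eta+\cdot},\ \theta-\eta).
\]
Give the canonical space the filtration generated by the first two coordinates and by the third one truncated at the current time. For almost every $\omega$, the first coordinate is a Brownian motion for this filtration under the conditional law, since this property amounts to countably many identities. The second coordinate solves the equation from the deterministic point $\zeta(\omega)$. The third is a stopping time, before which the path stays in $E\cap B_r$ and $f$ is integrable. The first case therefore applies under almost every conditional law, which is \eqref{stage}.

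(ii) Fix $r$, $x\in E\cap B_r$ and $\varepsilon>0$, and let $\tau'=\tau_{E\cap B_r}$. By \eqref{exit} and inner regularity, there is a compact set $F$, disjoint from $E\cap B_r$, such that $\pp_x(\tau'<\infty,\ Y_{\tau'}\notin F)<\varepsilon$. The open set $O=(S\cap B_r)\setminus F$ contains $E\cap B_r$, and $\pp_x(\tau_O\ne\tau')<\varepsilon$. Before the exit from $S\cap B_r$, the process $|U^u|$ is bounded by a constant $L$ that does not depend on $F$. So, for $\tau\le\tau_O$,
\[
\ee_x[U^u_\tau]\le\ee_x[U^u_{\tau\wedge\tau'}]+2L\varepsilon\le u(x)+2L\varepsilon .
\]
By Lemma \ref{lem:perron}, some $w\in\sss(O)$ satisfies $w\ge u$ and $w(x)\le u(x)+(2L+1)\varepsilon$.
\end{proof}

\subsection{Statement and proof}\label{ssec:proof}

\begin{thm}[\textbf{Verification theorem and its converse}]\label{thm:main}
Let $\vphi$ be a profile, and let $V_1,\dots,V_N:\overline S\to\rr$ be Borel functions with $|V_i|\le K\Psi$ for some constant $K$.
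\begin{itemize}
\item[(i)] Assume that $V_1,\dots,V_N$ solve \eqref{QVI}. Let $x\in S$ be such that the play of $\vphi$ from $x$ is $i$-admissible for all $i$. Then $\vphi$ is a Nash equilibrium at $x$, and $V_i(x)=J^i(x;\vphi)$ for all $i$.
\item[(ii)] Assume that the functions $f_i$ are bounded on bounded sets and that $\vphi$ is admissible. Then $\vphi$ is a Markov perfect equilibrium with $J^i(\cdot\,;\vphi)=V_i$ for all $i$ if and only if $V_1,\dots,V_N$ solve \eqref{QVI}.
\end{itemize}
\end{thm}

\begin{remark}
If the sets $\cc_j$ are open, the exit times are Borel functionals of the path, so that $J^i(\cdot\,;\vphi)$ is automatically Borel. Moreover, the proof that an equilibrium solves \eqref{QVI} does not use the bound $|V_i|\le K\Psi$. Thus, when the $f_i$ are bounded on bounded sets, the payoffs of \emph{every} admissible Markov perfect equilibrium with open continuation regions solve \eqref{QVI}.
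\end{remark}

\begin{remark}\label{rem:feedback}
In \cite{ABCCV} only feedback deviations are allowed. For that weaker notion of equilibrium the converse is false, because a profitable deviation may become inadmissible when it is repeated. For instance, take one player, a bounded $S$, $\Gamma(x,\delta)=x$, $\phi=1$ and $f=h=0$. A feedback strategy that intervenes once does so infinitely often at the same instant. Never intervening is therefore optimal among admissible feedback strategies, although its payoff $V=0$ has $\mm V=1>V$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $i$. Steps 1 and 2 prove (i), and hence the ``if'' part of (ii). Step 3 proves the ``only if'' part.

\emph{Step 1: $J^i(x;u,\vphi_{-i})\le V_i(x)$.}
Consider an $i$-admissible play in which the players $j\ne i$ follow $\vphi_j$. We claim that at each intervention
\begin{equation}\label{jump}
V_i(x_{n+1})+\psi_{im_n}(y_n,\delta_n)-V_i(y_n)\le0 .
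\end{equation}
Every player $l<m_n$ has proposed a time later than $\tau_{n+1}$, so $y_n\in\cc_l$ for all $l<m_n$ with $l\ne i$. If $m_n=i$, this means $y_n\in\mathcal P_i$, and \eqref{jump} follows from \eqref{Qb}. If $m_n=j\ne i$, then $y_n\notin\cc_j$ by \eqref{exit}. Hence $j=m^{-i}(y_n)$ and $\delta_n=\xi_j(y_n)$, and \eqref{jump} follows from \eqref{Qd}.

For $T,r>0$ and $k\in\mathbb N$, let $\theta=T\wedge\tau_k\wedge\inf\{t:|X_t|\ge r\}$, so that $\theta\le\tau_S$. Set
\[
G=\int_0^\theta e^{-\rho_is}f_i(X_s)\,ds+\sum_{n:\,\tau_{n+1}\le\theta}e^{-\rho_i\tau_{n+1}}\psi_{im_n}(y_n,\delta_n)+e^{-\rho_i\theta}V_i(X_\theta),
\]
where the sum runs over actual interventions and is almost surely finite. Let $\Delta_n$ be the random variable inside the expectation in \eqref{stage}, for the function $V_i$, the process $Y^n$ and the times $\tau_n\wedge\theta\le\tau_{n+1}\wedge\theta$. It vanishes when these two times coincide, in particular for $n\ge k$. Telescoping gives
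\begin{equation}\label{tele}
G=V_i(x)+\sum_{n<k}\Delta_n+\sum_{n:\,\tau_{n+1}\le\theta}e^{-\rho_i\tau_{n+1}}\big(V_i(x_{n+1})+\psi_{im_n}(y_n,\delta_n)-V_i(y_n)\big).
\end{equation}
On $[\tau_n\wedge\theta,\tau_{n+1}\wedge\theta[$ the process $Y^n$ stays in $\cc_{-i}\cap B_r$. So $\ee_x[\Delta_n]\le0$, by \eqref{Qe} and Lemma \ref{lem:equiv}(i). Together with \eqref{jump}, this gives $\ee_x[G]\le V_i(x)$.

We have $|G|\le(1+K)\Lambda_i$, so we may use dominated convergence. Let $k,r\to\infty$. Almost surely $\theta=T\wedge\tau_S$ for all large $k$ and $r$, so no continuity of $V_i$ is needed in this limit. Then let $T\to\infty$. The last term of $G$ tends to $e^{-\rho_i\tau_S}h_i(X_{\tau_S})$. This follows from \eqref{Qa} on $\{\tau_S<\infty\}$, and from condition 3 of Definition \ref{def:adm} on $\{\tau_S=\infty\}$. Hence $J^i(x;u,\vphi_{-i})\le V_i(x)$.

\emph{Step 2: $J^i(x;\vphi)=V_i(x)$.}
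When all the players follow $\vphi$, we have $m_n=m(y_n)$ by \eqref{exit}. So \eqref{jump} is an equality, by \eqref{Qc}. The process $Y^n$ now stays in $\cc$ during stage $n$. By \eqref{Qf}, Lemma \ref{lem:equiv}(i) also applies to $(-V_i,-f_i)$, so $\ee_x[\Delta_n]=0$. Thus $\ee_x[G]=V_i(x)$, and we pass to the limit as before.

\emph{Step 3: an equilibrium solves \eqref{QVI}.}
Let $\vphi$ be an admissible Markov perfect equilibrium with payoffs $V_i$. Condition \eqref{Qa} holds by definition. Condition \eqref{Qc} holds because a play from $x\in S\setminus\cc$ starts with an intervention of player $m(x)$ at time $0$.

In each of the deviations below, player $i$ changes only her proposal at stage $0$. From some stopping time on, the play is that of $\vphi$, restarted from a state in a fixed bounded set, and until then $X$ is bounded. Since $\vphi$ is admissible, the strong Markov property shows that these plays are $i$-admissible, and it gives their payoffs.

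Let $x\in\mathcal P_i$ and $\delta\in Z_i$, and let player $i$ propose $(0,\delta)$. The players $j<i$ propose positive times, since the sets $\cc_j$ are finely open. So player $i$ intervenes and receives $\phi_i(x,\delta)+V_i(\Gamma^i(x,\delta))$. This is at most $V_i(x)$, which proves \eqref{Qb}.

Let $x\in S\setminus\cc_{-i}$, and let player $i$ propose the time $\infty$. Then player $m^{-i}(x)$ intervenes at time $0$, and player $i$ receives $\hh_{i,m^{-i}}V_i(x)$. This proves \eqref{Qd}.

Let $x\in\cc_{-i}\cap B_r$, and let $\tau\le\tau_{\cc_{-i}\cap B_r}$ be a stopping time. Let player $i$ propose the time $\inf\{t\ge\tau:Y_t\notin\cc_i\}$, with the impulse given by $\xi_i$. Nobody intervenes before $\tau$, and the exit times from $S$ and from $\cc_j$, $j\ne i$, are the same whether they are computed from $0$ or from $\tau$. So, from time $\tau$ on, the play is that of $\vphi$ started at $Y_\tau$. The equilibrium property gives
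\begin{equation}\label{wait}
\ee_x\Big[\int_0^\tau e^{-\rho_is}f_i(Y_s)\,ds+e^{-\rho_i\tau}V_i(Y_\tau)\Big]\le V_i(x).
\end{equation}
By Lemma \ref{lem:equiv}(ii), this proves \eqref{Qe}. If moreover $\tau\le\tau_{\cc\cap B_r}$, the deviation coincides with $\vphi_i$, so \eqref{wait} is an equality. Lemma \ref{lem:equiv}(ii), applied to $(-V_i,-f_i)$ and $E=\cc$, proves \eqref{Qf}.
\end{proof}

\section{Applications and an example}\label{sec:app}

\subsection{Continuous solutions}

For continuous candidates, Theorem \ref{thm:main} only involves ordinary viscosity solutions.

\begin{cor}\label{cor:cont}
Let $N=2$ and $V_1,V_2\in C(\overline S)$, with $|V_i|\le K\Psi$. Assume that the sets $\dd_i=\{\mm_iV_i<V_i\}$ are open, and let $\xi_i$ be any Borel function that attains the supremum in $\mm_iV_i$ on $S\setminus\dd_i$. Assume that \eqref{old} holds, its last line meaning that $V_i$ is a viscosity supersolution of $\LL_iV_i=0$ in $\dd_j$ and a viscosity subsolution in $\dd_1\cap\dd_2$. Then $\vphi_i=(\dd_i,\xi_i)$, $i=1,2$, is a Nash equilibrium, with payoffs $V_i(x)$, at every $x$ from which its play is admissible for both players.
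\end{cor}

\begin{proof}
The first three lines of \eqref{old} and the choice of $\xi_i$ give \eqref{Qa}--\eqref{Qd}. The last line gives \eqref{Qe}--\eqref{Qf}, by Remark \ref{rem:visc}.
\end{proof}

\begin{remark}
This contains \cite[Thm.~3.3]{ABCCV}. Under \eqref{reg}, the function $V_i$ is a classical solution in $\dd_1\cap\dd_2$. It also belongs to $W^{2,\infty}_{\rm loc}(\dd_j)$ and satisfies $\LL_iV_i\le0$ almost everywhere in $\dd_j$. By Bony's maximum principle \cite{Bony}, it is then a viscosity supersolution in $\dd_j$. The moment condition on $\sup_t|X_t|$ in \cite{ABCCV} implies our conditions on $\Psi=1+|x|^p$.

Two conventions differ. First, the exit times in \cite[Def.~2.2]{ABCCV} are computed over $t>\tau_n$. We use $t\ge\tau_n$, in line with the rule, stated and used there, that a player acts as soon as the state is outside her continuation region. Second, \cite{ABCCV} lets interventions accumulate at a finite $\tau_S$. Steps 1 and 2 above also cover such plays when $X_t$ converges to $X_{\tau_S}\in\partial S$ and $V_i\in C(\overline S)$, since $V_i(X_\theta)$ still converges to $V_i(X_{T\wedge\tau_S})$ as $k,r\to\infty$.
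\end{remark}

\subsection{Automatic admissibility}

Admissibility is the only hypothesis of Theorem \ref{thm:main} that involves the controlled process. It can be removed in bounded games where every intervention costs more, in total, than it pays. For the intervention payoffs of the linear game in \cite{ABCCV}, condition \eqref{fric} below holds with $a_1=a_2=1$ when $c>\tilde c$.

\begin{prop}\label{prop:adm}
Let $\Psi=1$ and let the $f_i$ be bounded. Assume that there are constants $a_1,\dots,a_N$ and $\kappa>0$ such that
\begin{equation}\label{fric}
\sum_ia_i\psi_{ij}(x,\delta)\le-\kappa\qquad\text{for all }j,\ x\in S,\ \delta\in Z_j.
\end{equation}
Let $\vphi$ be any profile and let $V_1,\dots,V_N$ be bounded Borel functions. Then $\vphi$ is an admissible Markov perfect equilibrium with payoffs $V_i$ if and only if \eqref{QVI} holds.
\end{prop}

\begin{proof}
By Theorem \ref{thm:main}, it suffices to show that \eqref{QVI} makes $\vphi$ admissible. Let $v=\sum_ia_iV_i$. By \eqref{Qc} and \eqref{fric}, each intervention increases $v$ by at least $\kappa$.

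Fix $T>0$, and let $\eta=\tau_n\wedge T$ and $\theta=\tau_{n+1}\wedge T$. Apply Lemma \ref{lem:equiv}(i) to $\pm(V_i,f_i)$, stopping at the exit from $B_r$. Multiply by $e^{\rho_i\eta}$ and let $r\to\infty$. Since $1-e^{-\rho_it}\le\rho_it$, we obtain
\[
\big|\ee_x\big[(V_i(Y^n_\theta)-V_i(Y^n_\eta))\one_{\{\eta<\theta\}}\big]\big|\le\big(\|f_i\|_\infty+\rho_i\|V_i\|_\infty\big)\,\ee_x[\theta-\eta].
\]
Let $\nu_T$ be the number of interventions in $[0,T]$. Summing the increments of $v$ over the first $k$ stages gives
\[
\kappa\,\ee_x[k\wedge\nu_T]\le2\|v\|_\infty+K'T,
\]
with $K'$ independent of $x$, $k$ and $T$. Hence $\nu_T<\infty$ almost surely, and
\[
\ee_x\sum_ne^{-\rho_i\tau_{n+1}}=\rho_i\int_0^\infty e^{-\rho_iT}\,\ee_x[\nu_T]\,dT
\]
is bounded in $x$, the sum running over interventions. Finally, $|\psi_{im_n}(y_n,\delta_n)|\le2\|V_i\|_\infty$ by \eqref{Qc}, and $h_i$ is bounded by \eqref{Qa}. So $\ee_x[\Lambda_i]$ is bounded.
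\end{proof}

\subsection{Smooth fit}

The $C^1$ pasting in \eqref{reg} is an assumption in \cite{ABCCV}. For one player it is a theorem of Guo and Wu \cite{GW}. We show that, where the diffusion is non-degenerate, it follows from \eqref{QVI}. By Theorem \ref{thm:main}(ii), it is then a property of all admissible Markov perfect equilibria with Borel payoffs.

\begin{prop}\label{prop:fit}
Let $V_1,\dots,V_N$ solve \eqref{QVI}, and let $D\subseteq\cc_{-i}$ be an open set on which $\sigma\sigma^t$ is positive definite. Let $Z^0\subseteq Z_i$ be an open subset of $\rr^d$. Assume that $\Gamma^i(x,\delta)=x+\delta$ and $\phi_i$ is $C^2$ on $D\times Z^0$, and that $\xi_i(D\setminus\cc_i)$ lies in a compact subset of $Z^0$. Then $V_i\in W^{2,p}_{\rm loc}(D)\cap C^1(D)$ for all $p<\infty$, and
\begin{equation}\label{grad}
\nabla V_i(z)=(\nabla_x\phi_i-\nabla_\delta\phi_i)(z,\xi_i(z))\qquad\text{for }z\in D\setminus\cc_i .
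\end{equation}
\end{prop}

\begin{proof}
Let $B$ be a small open ball with $\overline B\subset D$. For $z\in B\setminus\cc_i$ and $y\in\overline B$, set
\[
\ell_z(y)=V_i(z+\xi_i(z))+\phi_i\big(y,\,z+\xi_i(z)-y\big).
\]
If $B$ is small enough, these functions are well defined and bounded in $C^2(\overline B)$, uniformly in $z$. By \eqref{Qb} and \eqref{Qc}, we have $\ell_z\le V_i$ on $\overline B$, with equality at $z$. We claim that, for some constant $K'$,
\begin{equation}\label{two}
\big|\ee_x[e^{-\rho_i\tau}V_i(Y_\tau)]-V_i(x)\big|\le K'\,\ee_x[\tau]
\end{equation}
for all $x\in B$ and all bounded stopping times $\tau\le\tau_B$.

The upper bound follows from \eqref{Qe} and Lemma \ref{lem:equiv}(i). For the lower bound, let $\theta=\tau\wedge\tau_{\cc_i}$. By \eqref{Qf},
\[
V_i(x)\le\ee_x[e^{-\rho_i\theta}V_i(Y_\theta)]+K'\ee_x[\theta].
\]
On $\{\theta<\tau\}$ the point $z=Y_\theta$ lies in $B\setminus\cc_i$. It\^o's formula for $\ell_z$ on $[\theta,\tau]$ then gives
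\[
\ee_x[e^{-\rho_i\theta}V_i(Y_\theta)]\le\ee_x[e^{-\rho_i\tau}V_i(Y_\tau)]+K'\ee_x[\tau-\theta],
\]
and \eqref{two} follows.

Let $v_0(x)=\ee_x[e^{-\rho_i\tau_B}V_i(Y_{\tau_B})]$. For continuous boundary values, this is the classical solution of the Dirichlet problem for $\aaa-\rho_i$. The interior Schauder estimates and a monotone class argument show that $v_0\in C^2(B)$ for bounded Borel boundary values too. Let $v=V_i-v_0$, which vanishes on $\partial B$, and let $Q_tg(x)=\ee_x[e^{-\rho_it}g(Y_t)\one_{\{t<\tau_B\}}]$. By \eqref{two}, $|v-Q_tv|\le K't$.

For bounded Borel $g$, the function $\int_0^\infty Q_sg\,ds$ is the strong solution of $(\rho_i-\aaa)w=g$ in $B$ with zero boundary values, and its $W^{2,p}(B)$ norm is at most $K_p\|g\|_\infty$. For these facts see \cite[Thm.~9.15, Lemma 9.17]{GT} and the It\^o formula in \cite[Thm.~2.10.1]{Kr}. With $g=(v-Q_tv)/t$, we find that the functions $t^{-1}\int_0^tQ_sv\,ds$ are continuous and bounded in $W^{2,p}(B)$. They converge uniformly to $v$ as $t\to0$. Hence $v$ is continuous and belongs to $W^{2,p}(B)$, so $v\in C^1(B)$. Finally, \eqref{grad} holds because $V_i-\ell_z$ has a minimum at $z$.
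\end{proof}

\begin{remark}
Suppose that $d=1$ and $\phi_i(x,\delta)=-c(\delta)$, with $c'$ strictly monotone on $Z^0$. Then \eqref{grad} reads $V_i'=c'(\xi_i)$, so $\xi_i$ is continuous on $D\setminus\cc_i$. This bears on the numerical solutions with discontinuous impulses found in \cite[Sect.~3.4]{Z} for convex and concave costs. In an equilibrium covered by Proposition \ref{prop:fit}, the impulse cannot jump between two values in $Z^0$ inside an interval where player $i$ alone wishes to act.
\end{remark}

\subsection{A game with no continuous equilibrium}\label{ssec:example}

We end with a preemption game in the spirit of \cite{FT}. Two firms compete for a market. The state is $(x,y)\in S=\rr\times(I_0\cup I_1\cup I_2)$, where $I_l=\,]l-\frac13,l+\frac13[$. The profitability $x$ is a standard Brownian motion, and $y$ is constant between interventions. The market is free if $y\in I_0$, and it belongs to firm $i$ if $y\in I_i$.

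Each firm has a single impulse, which costs her $c_i>0$ and pays nothing to the other. The impulse of firm $i$ moves $(x,y)$ to $(x,i)$ if $y\in I_0$, and has no effect otherwise. We take $\rho_1=\rho_2=\rho$, $f_i=\rho x\one_{\{y\in I_i\}}$ and $\Psi=1+|x|$. The boundary of $S$ is never reached, so the functions $h_i$ play no role. All the data are smooth on $S$. With $\beta=\sqrt{2\rho}$, we assume that $x^*:=c_2+1/\beta<c_1$.

\begin{prop}
The continuation regions $\cc_1=S\setminus([c_1,\infty[\,\times I_0)$ and $\cc_2=S\setminus([x^*,\infty[\,\times I_0)$ form a Markov perfect equilibrium. Its payoffs are $V_i=x\one_{\{y\in I_i\}}$ for $y\notin I_0$ and, for $y\in I_0$,
\[
V_1=(x-c_1)^+,\qquad
V_2=\begin{cases}\beta^{-1}e^{\beta(x-x^*)},&x<x^*,\\ x-c_2,&x^*\le x<c_1,\\ 0,&x\ge c_1.\end{cases}
\]
Moreover, in every Markov perfect equilibrium the payoff of firm 2 is discontinuous in $S$.
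\end{prop}

\begin{proof}
Extend $V_i$ to $\overline S$ by the same formulas, and take $h_i=V_i$ on $\partial S$. There is at most one intervention, so the profile is admissible. For $y\notin I_0$ the system \eqref{QVI} clearly holds, so let $y\in I_0$.

Conditions \eqref{Qc} and \eqref{Qd} are immediate. Condition \eqref{Qb} says that $V_1\ge x-c_1$ everywhere and that $V_2\ge x-c_2$ for $x<c_1$. The latter holds because the exponential is convex and tangent to $x-c_2$ at $x^*$. On $\{x\le x^*\}$ both functions are continuous, and they solve $\LL_iV_i=0$ in the interior. On $\{x\le c_1\}$ the function $V_2$ is lsc. It is $C^1$ for $x<c_1$, and $\LL_2V_2=-\rho(x-c_2)<0$ on $]x^*,c_1[$, so it is a viscosity supersolution in $\{x<c_1\}$. Remark \ref{rem:visc} gives \eqref{Qe}--\eqref{Qf}, and Theorem \ref{thm:main} applies.

Now consider any Markov perfect equilibrium, with payoffs $V_1,V_2$. Nobody intervenes when $y\notin I_0$, as this would create an infinite loop. Fix $y\in I_0$, and let $A$ be the set of the $x$ at which firm 1 intervenes. Firm 1 can secure $0$ by never intervening, and $V_1=x-c_1$ on $A$, so $A\subseteq[c_1,\infty[$. If $A$ were empty, $V_1(\cdot,y)$ would vanish, whereas intervening at $x>c_1$ pays $x-c_1>0$. So $a=\inf A$ is finite and $a\ge c_1$. We have $V_2=0$ on $A$. For $x<a$, firm 2 can take the market, so $V_2\ge x-c_2$. Since $a-c_2>0$, the function $V_2$ is discontinuous at $(a,y)$.
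\end{proof}

In every equilibrium of this game, $\mm_2V_2>V_2$ at the states where firm 1 intervenes. So the system \eqref{old} fails, as does the regularity in \eqref{reg}.

\section{Conclusions}\label{sec:end}

The system \eqref{QVI} describes exactly the admissible Markov perfect equilibria in pure stationary strategies with Borel payoffs. It does so for any number of players and any Lipschitz diffusion. Since degeneracy is allowed, finite-horizon games are included, by taking time as a state variable. The theorem is a characterization and does not assert that an equilibrium exists. It does not cover equilibria with randomized intervention times, and the converse does not apply to profiles that are in equilibrium at some initial states only.

\appendix
\section{Appendix}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:super}]
We may assume that $w\ge0$. Let $O'$ be an open set with $x\in O'$ and $\overline{O'}\subset O$. Choose $\gamma\in C_c^\infty(O)$ with $0\le\gamma\le1$ and $\gamma=1$ on $\overline{O'}$. Let $\tilde Y$ be the diffusion with the Lipschitz coefficients $\gamma^2b$ and $\gamma\sigma$, and let $\tilde f=\gamma^2f$. The generator of $\tilde Y$ is $\gamma^2\aaa$. The process is constant if it starts outside the support of $\gamma$, and it stays in $O$ if it starts in $O$.

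If $w-\chi$ has a local minimum at a point of $O$, then at that point
\[
\gamma^2\aaa\chi-\rho w+\tilde f=\gamma^2(\aaa\chi-\rho w+f)-(1-\gamma^2)\rho w\le0 .
\]
So $w$, seen as a function of $(t,z)$, is a viscosity supersolution of
\begin{equation}\label{par}
\partial_tv+\rho v-\gamma^2\aaa v-\tilde f=0\qquad\text{in }]0,\infty[\,\times O .
\end{equation}
For $g\in C_c(O)$ with $0\le g\le w$, set
\[
v(t,z)=\ee_z\Big[\int_0^te^{-\rho s}\tilde f(\tilde Y_s)\,ds+e^{-\rho t}g(\tilde Y_t)\Big].
\]
This function is continuous. By the Markov property and It\^o's formula, it is a viscosity solution of \eqref{par}. It equals $g$ at $t=0$ and vanishes on $\partial O$.

We now use the comparison principle \cite[Thm.~8.2 and Ex.~3.6]{CIL}. For a linear equation with Lipschitz $b,\sigma$ and continuous source on a bounded open set, it states that a subsolution of the Cauchy--Dirichlet problem with zero lateral data lies below any lsc supersolution. Hence $v\le w$. Letting $g$ increase to $w$ in $O$ and using the Markov property, we see that
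\[
\tilde U_t=\int_0^te^{-\rho s}\tilde f(\tilde Y_s)\,ds+e^{-\rho t}w(\tilde Y_t)
\]
is a supermartingale. Thus $\ee_x[\tilde U_\theta]\le w(x)$ for stopping times $\theta$ with finitely many finite values. Any bounded stopping time is a decreasing limit of such times, and $w$ is lsc. By Fatou's lemma, the inequality holds for all bounded stopping times.

Since $\tilde Y=Y$ up to $\tau_{O'}$, we get $\ee_x[U^w_\theta]\le w(x)$ for $\theta=\tau\wedge\tau_{O'}\wedge T$. Let $O'$ increase to $O$ and $T\to\infty$, so that $\theta\uparrow\tau$. The integral term converges by dominated convergence. For the other term we use Fatou's lemma and the lower semicontinuity of $w$ on $\overline O$. This gives $\ee_x[U^w_\tau]\le w(x)$.
\end{proof}

\end{document}
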